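\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\begin{document}

\title[Small ancestors in the $3x+1$ problem]{An inverse square law for small ancestors in the $3x+1$ problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a(M)$ be the least positive integer whose $3x+1$ orbit contains $M$. We prove, unconditionally, that the proportion of integers $M\in(X,2X]$ with $a(M)<M/t$ is asymptotic to a positive constant times $t^{-2}$, when $t\to\infty$ and $t\le X^{1/100}$. In this range, the number of values visited by large excursions has the order suggested by the stochastic models of Lagarias and Weiss. We also show that the density of the $3$-adic Syracuse random variable has an exact inverse square tail.
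\end{abstract}
\maketitle

\section{Introduction}

The $3x+1$ map acts on $\N=\{1,2,\dots\}$ by
\begin{equation}\label{map}
T(N)=\begin{cases} N/2, & N \text{ even},\\ (3N+1)/2, & N\text{ odd}.\end{cases}
\end{equation}
We call $N$ an \emph{ancestor} of $M$ if $T^j(N)=M$ for some $j\ge0$, and we write $a(M)$ for the least ancestor of $M$. Thus
\[
U(Y)=\{M\in\N:\ a(M)\le Y\}
\]
is the union of the orbits of all $N\le Y$. A typical orbit goes down, but some orbits first climb far above their starting point. The question studied here is how dense $U(Y)$ is at heights much larger than $Y$.

We show that there is $c_1>0$ such that
\begin{equation}\label{intro}
\#\big(U(Y)\cap(X,2X]\big)\sim \frac{c_1}{2}\,\frac{Y^2}{X}\qquad\text{if } X/Y\to\infty \text{ and } X\le Y^{1.01}.
\end{equation}
The whole orbits are counted in \eqref{intro}. The number of steps is not restricted, and nothing is assumed about cycles or divergent orbits.

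\subsection{Large excursions}
Lagarias and Weiss \cite{LW} modelled the orbits of $T$ by independent random walks, and the tree of ancestors by a branching random walk; see \cite{KL} for a survey. In the first model a walk started at $N$ reaches height $X$ with probability of order $N/X$. The walks started below $Y$ therefore make about $Y^2/X$ visits to $(X,2X]$. This count becomes smaller than one at $X=Y^2$, which explains the conjecture
\begin{equation}\label{LWconj}
\limsup_{N\to\infty}\frac{\log\sup_{j}T^j(N)}{\log N}=2 .
\end{equation}

The walk describes the first $\log_2N$ steps of a true orbit, by the results of Terras \cite{Te} and Everett \cite{Ev}. For whole orbits much less is known. Tao \cite{Tao} proved that almost all orbits attain almost bounded values, but this does not limit their maxima. Indeed, if the upper density of $\{N:\sup_jT^j(N)>tN\}$ were shown to tend to $0$ as $t\to\infty$, it would follow that almost all orbits are bounded, and this is an open problem.

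We count the values which are visited rather than the starting points. Shaw \cite{Sh} did so for the numbers lying on the orbit of some smaller number (for the unaccelerated map), and he bounded their density. To our knowledge, the order of magnitude in \eqref{intro} had not been established. The model does not see the main obstacle, which is that true orbits merge, so that many visits may produce the same value.

\subsection{The Syracuse random variable}
The ancestors of $M$ are governed by the residues of $M$ modulo powers of $3$. This $3$-adic point of view was developed by Wirsching \cite{Wi}, Sinai \cite{Si} and Tao \cite{Tao}. The central object of \cite{Tao} is the Syracuse random variable $S\in\Z_3$, which solves
\begin{equation}\label{sre}
S\stackrel{d}{=}\frac{3^{\omega}S+\omega}{2},
\end{equation}
where $\omega$ is a fair bit independent of $S$. Tao's fine scale mixing estimate (Theorem \ref{tao}) implies that $S$ has a density with respect to Haar measure. That estimate is in $L^1$ and does not determine the large values of the density. We find their distribution to first order.

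\subsection{Implicit renewal theory}
Both problems lead to an equation with two branches, one for each inverse of \eqref{map}. For equations on trees with \emph{independent} branches, power tails are known from \cite{Gu,Liu,JO}; the last paper extends the implicit renewal theorem of Goldie \cite{Go}. Our branches are deterministic functions of the same point. The main work is to prove that they are nevertheless rarely large together, with a power saving.

Three of the probabilistic devices that we use are known. Goldie's theorem has been applied with a dependent remainder by Wong \cite{Wo} and Damek \cite{Da}. In \cite{Da} a strict H\"older inequality gives asymptotic independence for the coordinates of a diagonal recursion, and one of our two estimates in Section \ref{indep} rests on the same kind of inequality. Positivity of a tail constant is deduced from Landau's theorem in \cite{BDGHU,Da}. The arithmetic of merging orbits in Section \ref{indep} is the new part.

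\section{Main results}

Let $\lambda$ be the Haar probability measure on $\Z_3$, and let
\[
T_0(x)=x/2,\qquad T_1(x)=(3x+1)/2 .
\]
Both maps send $\Z_3$ into itself. For a word $w=w_1\dots w_L\in\{0,1\}^L$ we write $|w|=L$, we denote by $k(w)$ the number of ones, and we put $w|i=w_1\dots w_i$. The composition $T_w=T_{w_1}\circ\dots\circ T_{w_L}$ has the form $T_w(x)=A_wx+B_w$, where
\begin{equation}\label{AB}
A_w=3^{k(w)}2^{-|w|},\qquad B_w=\frac13\sum_{i=1}^{|w|}w_iA_{w|i}.
\end{equation}
These are rational numbers, and inequalities between them always refer to the real order. Note that $2^{|w|}B_w\in\Z$ and $0\le B_w\le(3/2)^{|w|}$. The set
\[
K_w=T_w(\Z_3)=B_w+3^{k(w)}\Z_3
\]
is a residue class, and $K_w\subset K_{w|i}$. We define
\[
G(x)=\sup\{A_w:\ x\in K_w\},\qquad x\in\Z_3 .
\]
The empty word is allowed, so $G\ge1$. The function $G$ is the $3$-adic counterpart of $M/a(M)$.

For $F\ge0$ on $\Z_3$ and $j\in\{0,1\}$, the $j$-th \emph{branch} of $F$ is
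\[
F^{(j)}(x)=A_jF(T_j^{-1}x)\ \text{ on } K_j,\qquad F^{(j)}=0\ \text{ off } K_j,
\]
where $A_0=1/2$ and $A_1=3/2$. Then $G^{(j)}(x)$ is the supremum of $A_w$ over the words with $w_1=j$ and $x\in K_w$, and so
\begin{equation}\label{Geq}
G=\max\big(1,G^{(0)},G^{(1)}\big).
\end{equation}
Finally, let
\[
\kappa(z)=2^{-z}+\tfrac13(3/2)^z,\qquad m=\kappa'(2)=\tfrac34\log3-\log2=0.1308\ldots
\]
We have $\kappa(1)=\kappa(2)=1$.

\begin{thm}\label{mainG}
The limit $c_1=\lim_{t\to\infty}t^2\lambda(G>t)$ exists, $0<c_1\le1$, and
\[
c_1=\frac1{2m}\int_{\Z_3}\Big(G^2-(G^{(0)})^2-(G^{(1)})^2\Big)\,d\lambda .
\]
\end{thm}

The same constant governs the integers.

\begin{thm}\label{mainZ}
As $t\to\infty$, uniformly in $X\ge t^{100}$,
\[
\#\{X<M\le2X:\ a(M)<M/t\}=\big(c_1+o(1)\big)\frac{X}{t^2}.
\]
Moreover, for all but countably many $t\ge1$, the set $\{M: a(M)<M/t\}$ has natural density $\lambda(G>t)$.
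\end{thm}

\begin{cor}\label{union}
The asymptotic formula \eqref{intro} holds. In addition,
\[
\#\big(U(Y)\cap[1,Y^{1.01}]\big)\sim Y\int_{\Z_3}G\,d\lambda\qquad\text{as } Y\to\infty .
\]
\end{cor}

\noindent{\bf Remark.} In particular, in the range of \eqref{intro}, the maxima of the orbits of $N\le Y$ take $O(Y^2/X)$ distinct values in $(X,2X]$. We have not optimized the exponents $100$ and $1.01$. The models suggest that \eqref{intro} remains true up to $X=Y^{2-\eps}$. We do not prove this, and we do not prove \eqref{LWconj}.

\medskip
Let $\omega_1,\omega_2,\dots$ be independent fair bits, and let $\mu$ be the law of the $3$-adic limit $S=\lim_LB_{\omega_1\dots\omega_L}$. It satisfies \eqref{sre}. If the sequence of bits is cut after each $1$, then the block $0^{r-1}1$ has probability $2^{-r}$ and acts by $x\mapsto(3x+1)/2^r$. So $S$ is the variable $\mathbf{Syrac}(\Z_3)$ of \cite{Tao}. Let $f$ be its density. Equation \eqref{sre} says that
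\begin{equation}\label{feq}
f=f^{(0)}+f^{(1)}\qquad\lambda\text{-a.e.}
\end{equation}

\begin{thm}\label{mainf}
We have
\[
\lim_{t\to\infty}t^2\lambda(f>t)=c_2:=\frac1{4m}\int_{\Z_3}f(y)f(3y+1)\,d\lambda(y),
\]
and $0<c_2<\infty$.
\end{thm}

\noindent{\bf Remark.} It follows that $f\notin L^2$. So the finiteness of $c_2$ cannot come from the Cauchy--Schwarz inequality, and it is part of the assertion. Theorem \ref{mainf} is the only one of our results that uses Tao's estimate.

\medskip
The argument is organized as follows. In Section \ref{single} we determine $\lambda(G>t)$ up to logarithmic factors. In Section \ref{indep} we prove that, for some $\delta>0$,
\[
\lambda\big(G^{(0)}>t,\ G^{(1)}>t\big)=O(t^{-2-\delta}).
\]
This allows us to apply the implicit renewal theorem to \eqref{Geq} and \eqref{feq} in Section \ref{renewal}. In Section \ref{integers} we pass from $\Z_3$ to $\N$. Three quoted theorems are stated in the Appendix. The letter $C$ stands for constants which may change from line to line.

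\subsection{Examples}
If $3$ divides $M$, then the ancestors of $M$ are the numbers $2^jM$, so $a(M)=M$ and $G(M)=1$. On the other hand $T^k(2^k-1)=3^k-1$. This corresponds to the word $1^k$, with $A_{1^k}=(3/2)^k$ and $K_{1^k}=-1+3^k\Z_3$. Such words give only $\lambda(G>t)\ge c\,t^{-2.71}$. As we shall see, the relevant words have about three quarters of their letters equal to $1$.

The simplest merger is $T^3(8n+4)=T^3(8n+5)$. In our notation it reads $T_{100}(y)=T_{001}(y+1)$, and so $K_{100}=K_{001}$. Thus words from different branches may have the same slope and the same class. We have to show that this is rare among long words of large slope.

\section{Single words}\label{single}

The first lemma is well known; compare \cite[Section 6]{Tao}.

\begin{lem}\label{inj}
If $|u|=|v|$, $k(u)=k(v)$ and $B_u=B_v$, then $u=v$.
\end{lem}

\begin{proof}
Let $w$ have length $L$, with ones at the positions $i_1<\dots<i_k$. Then $2^LB_w=\sum_{r=1}^k3^{r-1}2^{L-i_r}$. The $2$-adic valuation of this integer is $L-i_k$. So the last term is determined by $L$, $k$ and $B_w$. We subtract it and repeat.
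\end{proof}

Let $Q$ be the law of independent letters, each equal to $1$ with probability $3/4$. The probability of a prefix $w$ is
\begin{equation}\label{tilt}
Q(w)=3^{k(w)}4^{-|w|}=\lambda(K_w)A_w^2 .
\end{equation}

\begin{lem}\label{first}
Let $L\ge0$, $t\ge(3/2)^L$ and $\mathcal E\subset\{0,1\}^L$. Every word with $A_w>t$ is longer than $L$, and
\begin{equation}\label{upper}
\lambda\Big(\bigcup\{K_w:\ A_w>t,\ w|L\in\mathcal E\}\Big)\le t^{-2}Q(\mathcal E).
\end{equation}
In particular, $\lambda(G>t)\le t^{-2}$ for $t\ge1$. There is also $c>0$ such that
\begin{equation}\label{lower}
\lambda(G>t)\ge c\,t^{-2}(\log t)^{-2}\qquad\text{for large } t .
\end{equation}
\end{lem}

\begin{proof}
The first claim follows from $A_w\le(3/2)^{|w|}$. Let $\mathcal M_t$ be the set of words $w$ with $A_w>t$ and $A_{w|i}\le t$ for all $i<|w|$. The union in \eqref{upper} does not change if we restrict it to $w\in\mathcal M_t$. No word of $\mathcal M_t$ is a prefix of another one. Hence the sum of $Q(w)$ over these words is at most $Q(\mathcal E)$, and \eqref{tilt} gives \eqref{upper}. The bound for $G$ is the case $L=0$.

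Under $Q$ the logarithm of the slope is a random walk with drift $m>1/8$. So, for large $t$, the words of $\mathcal M_t$ of length at most $8\log t$ have total $Q$-mass at least $1/2$. Choose $L\le8\log t$ such that $\mathcal M=\mathcal M_t\cap\{0,1\}^L$ has mass at least $1/(16\log t)$. For $w\in\mathcal M$ we have $t<A_w\le3t/2$, so all these words have the same number $k$ of ones. By \eqref{AB},
\[
0\le2^LB_w\le 2^LLA_w/3=L3^{k}/3 .
\]
By Lemma \ref{inj}, a given class modulo $3^k$ equals $K_w$ for at most $1+L/3\le2L$ words $w\in\mathcal M$. Therefore
\[
\lambda(G>t)\ge\frac1{2L}\sum_{w\in\mathcal M}Q(w)A_w^{-2},
\]
which gives \eqref{lower}.
\end{proof}

\section{Asymptotic independence}\label{indep}

Let $G_*=\min(G^{(0)},G^{(1)})$. This section is devoted to the following estimate.

\begin{thm}\label{asym}
There are $\delta\in(0,1]$ and $C$ such that $\lambda(G_*>t)\le Ct^{-2-\delta}$ for $t\ge1$.
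\end{thm}

\subsection{Linked words}
Let $0<\eps\le1/20$. A word $w$ of length $L$ is \emph{regular} if
\[
|k(w|i)-3i/4|\le\eps L\qquad\text{for all } i\le L .
\]
A pair $(u,v)$ of words of length $L$ is \emph{linked} if both are regular, $u_1\ne v_1$ and $K_u\cap K_v\ne\emptyset$.

\begin{prop}\label{linked}
There are $\eps\in(0,1/20]$, $\delta_1>0$ and $C$ such that, for all $L\ge1$,
\[
\sum_{(u,v)\ \mathrm{linked}}Q(u)\le Ce^{-\delta_1L}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{asym}]
We may assume that $L=\lfloor\log t\rfloor\ge1$. Let $\mathcal E$ consist of the words of length $L$ which are not regular or which are first members of linked pairs. Hoeffding's inequality and Proposition \ref{linked} give
\[
Q(\mathcal E)\le2Le^{-2\eps^2L}+Ce^{-\delta_1L}\le Ct^{-\delta}
\]
for some $\delta\in(0,1]$. Suppose that $G_*(x)>t$. Then $x\in K_w\cap K_{w'}$ for two words with $w_1\neq w'_1$ and $A_w,A_{w'}>t$. If $w|L$ and $w'|L$ are both regular, then they are linked. So at least one of them lies in $\mathcal E$, and the theorem follows from \eqref{upper}.
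\end{proof}

\subsection{Proof of Proposition \ref{linked}}
For any two words $u,v$ of length $L$ and for $0\le i\le L$, put
\[
e_i=k(u|i)-k(v|i),\qquad \Delta_i=B_{u|i}-B_{v|i},\qquad \varphi_i=T_{v|i}^{-1}\circ T_{u|i}.
\]
Then
\[
\varphi_i(y)=3^{e_i}y+h_i,\qquad h_i=\Delta_i/A_{v|i}\in\Z[1/3].
\]
If the pair is linked, then $K_{u|i}$ meets $K_{v|i}$, and hence
\begin{equation}\label{H}
H_i:=2^i\,3^{-\min(k(u|i),\,k(v|i))}\Delta_i\in\Z[1/3]\cap\Z_3=\Z .
\end{equation}
A position $i$ with $u_i\ne v_i$ is a \emph{disagreement}, and $D=D(u,v)$ is the number of disagreements. We fix $\eta\in(0,1/48]$ so small that
\begin{equation}\label{eta}
s(\eta):=-\eta\log\eta-(1-\eta)\log(1-\eta)<\frac1{16}\log\frac{16}{13}.
\end{equation}
Then we put $\gamma=\sqrt3/2$ and fix $\eps\in(0,1/20]$ with
\begin{equation}\label{eps}
27^{\eps}\gamma^{\eta}<1 .
\end{equation}
Steps 1 and 2 deal with the pairs with $D>\eta L$, and Steps 3 and 4 with the remaining ones.

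\medskip
\noindent{\bf Step 1. There are few possible maps $\varphi_L$.}
Let $(u,v)$ be linked. Since $e^m=3^{3/4}/2>1$, regularity gives $A_{u|i},A_{v|i}\le3^{\eps L}e^{mL}$ for all $i$. By \eqref{AB},
\[
|\Delta_L|\le\max(B_u,B_v)\le\tfrac L3\,3^{\eps L}e^{mL}.
\]
Regularity also gives $2^L3^{-\min(k(u),k(v))}\le3^{\eps L}e^{-mL}$. So $|H_L|\le L9^{\eps L}/3$. The map $\varphi_L$ is determined by the integers $e_L$ and $H_L$, because $h_L=3^{\min(e_L,0)}H_L$. As $|e_L|\le L$, the linked pairs produce at most $5L^29^{\eps L}$ maps $\varphi_L$.

\medskip
\noindent{\bf Step 2. Many disagreements.}
Let $u,v$ be arbitrary words of length $L$. We evaluate the identity $\varphi_{i-1}\circ T_{u_i}=T_{v_i}\circ\varphi_i$ at $0$ and obtain
\[
3^{e_{i-1}}u_i+2h_{i-1}=3^{v_i}h_i+v_i .
\]
Reduction modulo $2$ in the ring $\Z[1/3]$ gives
\begin{equation}\label{parity}
u_i+v_i\equiv h_i\pmod 2 .
\end{equation}
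For a map $\varphi(y)=3^ey+h$ with $e\in\Z$ and $h\in\Z[1/3]$, let
\[
\Sigma_L(\varphi)=\sum_{(u,v):\ \varphi_L=\varphi}\sqrt{Q(u)Q(v)}\;\gamma^{-D(u,v)},
\]
the sum being over all pairs of words of length $L$. We claim that $\Sigma_L(\varphi)\le1$. This is clear for $L=0$. For $L\ge1$ we split the sum according to the last letters $\alpha=u_L$ and $\beta=v_L$. By \eqref{parity},
\[
\Sigma_L(\varphi)=\sum_{\alpha+\beta\equiv h\ (\mathrm{mod}\ 2)}\sqrt{Q(\alpha)Q(\beta)}\;\gamma^{-|\alpha-\beta|}\,\Sigma_{L-1}\big(T_\beta\circ\varphi\circ T_\alpha^{-1}\big).
\]
If $h$ is even, the two coefficients are $1/4$ and $3/4$. If $h$ is odd, both are equal to $(\sqrt3/4)\gamma^{-1}=1/2$. The claim follows by induction. Observe that $\gamma=2\sqrt{Q(0)Q(1)}$. It is smaller than $1$ because the Cauchy--Schwarz inequality is strict for a biased letter and its complement.

For a linked pair $|e_L|\le2\eps L$, and so
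\[
Q(u)=3^{e_L/2}\sqrt{Q(u)Q(v)}\le3^{\eps L}\sqrt{Q(u)Q(v)}.
\]
Together with Step 1, this shows that
\begin{equation}\label{many}
\sum_{(u,v)\ \mathrm{linked},\ D>\eta L}Q(u)\le5L^2\big(27^{\eps}\gamma^{\eta}\big)^L .
\end{equation}

\medskip
\noindent{\bf Step 3. Neutral positions.}
Call a position $i$ \emph{neutral} if $u_i=v_i$ and $e_{i-1}=0$. We claim that a linked pair has at least $L/6$ positions which are not neutral. Let
\[
\Psi_i=\max\big(A_{u|i},A_{v|i},|\Delta_i|\big),\qquad\Psi_0=1 .
\]
From
\[
\Delta_i-\Delta_{i-1}=\tfrac12\big(u_iA_{u|(i-1)}-v_iA_{v|(i-1)}\big)
\]
we see that $\Psi_i\le\frac32\Psi_{i-1}$ for every $i$. Suppose that $i$ is neutral. Then $\Delta_i=\Delta_{i-1}$ and $e_i=0$, so that $A_{u|i}=A_{v|i}$ and $\Delta_i=H_iA_{u|i}$. The words $u|i$ and $v|i$ have different first letters. By Lemma \ref{inj} and \eqref{H}, $H_i$ is a nonzero integer. Hence
\[
\Psi_i=|\Delta_i|=|\Delta_{i-1}|\le\Psi_{i-1}.
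\]
So $\Psi$ can grow only at positions which are not neutral, and each time by a factor of at most $3/2$. The claim now follows from
\[
\Psi_L\ge A_u\ge\big(3^{0.7}/2\big)^L\ge(3/2)^{L/6}.
\]

\medskip
\noindent{\bf Step 4. Few disagreements.}
Consider the blocks $\{2j-1,2j\}$, $1\le j\le L/2$. Call a block \emph{active} if it contains no disagreement and $e_{2j-2}\ne0$. If a block has no disagreement and is not active, then both of its positions are neutral. By Step 3, a linked pair with $D\le\eta L$ has at least
\begin{equation}\label{active}
\tfrac12\big(L/6-2D-1\big)\ge L/16-1/2
\end{equation}
active blocks.

Now let $u',v'$ be words with $k(u')\ne k(v')$. We claim that
\begin{equation}\label{kill}
K_{u'z}\cap K_{v'z}=\emptyset\qquad\text{for at least one } z\in\{01,10\}.
\end{equation}
By symmetry, suppose that $k(u')>k(v')$. We have $K_{01}=1+3\Z_3$ and $K_{10}=2+3\Z_3$. So $K_{v'01}$ and $K_{v'10}$ are different classes modulo $3^{k(v')+1}$. The set $K_{u'}$ lies in a single class modulo $3^{k(v')+1}$, and therefore it misses one of them. Since $K_{u'z}\subset K_{u'}$, this proves \eqref{kill}.

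Fix a set $\mathcal D\subset\{1,\dots,L\}$ with $\#\mathcal D\le\eta L$. Let $u$ be random with law $Q$, and let $v$ be obtained from $u$ by changing the letters at the positions in $\mathcal D$. Let $\nu_j$ be the number of active blocks among the first $j$, and let $I_j$ be the indicator of $K_{u|2j}\cap K_{v|2j}\ne\emptyset$. Then $I_0=1$ and $I_j\le I_{j-1}$. The prefix $u|(2j-2)$ decides whether the $j$-th block is active. If it is, then by \eqref{kill} the conditional probability of $I_j=0$ is at least $Q(01)=Q(10)=3/16$. So $(16/13)^{\nu_j}I_j$ is a supermartingale. In view of \eqref{active}, the pair $(u,v)$ is linked with probability at most $(13/16)^{L/16-1/2}$.

There are at most $e^{s(\eta)L}$ choices of $\mathcal D$. Hence
\begin{equation}\label{few}
\sum_{(u,v)\ \mathrm{linked},\ D\le\eta L}Q(u)\le e^{s(\eta)L}(13/16)^{L/16-1/2}.
\end{equation}
By \eqref{eps} and \eqref{eta}, both \eqref{many} and \eqref{few} decay exponentially in $L$. \qed

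\section{Proof of Theorems \ref{mainG} and \ref{mainf}}\label{renewal}

The map $T_j$ multiplies Haar measure by $3^{-j}$. So, for a function $\phi$ with $\phi(0)=0$,
\begin{equation}\label{change}
\int\phi(F^{(j)})\,d\lambda=3^{-j}\int\phi(A_jF)\,d\lambda,
\end{equation}
whenever either side is defined. We use Goldie's theorem in the following form.

\begin{lem}\label{implicit}
Let $F\ge0$ satisfy $0<\int F\,d\lambda<\infty$, and put
\[
\psi_t=F\one_{\{F>t\}}-F^{(0)}\one_{\{F^{(0)}>t\}}-F^{(1)}\one_{\{F^{(1)}>t\}} .
\]
If $\int\!\int_0^\infty|\psi_t|\,dt\,d\lambda<\infty$, then
\[
\lim_{t\to\infty}t^2\lambda(F>t)=\frac1{2m}\int\Big(F^2-(F^{(0)})^2-(F^{(1)})^2\Big)\,d\lambda .
\]
\end{lem}

\begin{proof}
Denote the right hand side by $c$, and let $V(t)=\int F\one_{\{F>t\}}\,d\lambda$. Let $R$ be a positive random variable with $\P(R>t)=V(t)/V(0)$. Let $A$ be independent of $R$ and uniform on $\{1/2,3/2\}$. Then $\E A=1$ and $\E A\log A=m$. Also $\log A$ is non-arithmetic, because $\log3/\log2$ is irrational. Since $3^{-j}A_j=1/2$, formula \eqref{change} gives
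\[
V(0)\big(\P(R>t)-\P(AR>t)\big)=\int\psi_t\,d\lambda .
\]
By Theorem \ref{goldie} with $\alpha=1$ and by Fubini's theorem, $tV(t)\to2c$. It remains to use the identity
\[
\lambda(F>t)=\frac{V(t)}{t}-\int_t^\infty\frac{V(s)}{s^2}\,ds .\qedhere
\]
\end{proof}

\subsection{The tail of $G$}
By Lemma \ref{first}, $G$ is integrable. We take $F=G$ in Lemma \ref{implicit} and use \eqref{Geq}. At a point where $\max(G^{(0)},G^{(1)})\ge1$ we have $\psi_t=-G_*\one_{\{G_*>t\}}$. At any other point $G$, $G^{(0)}$ and $G^{(1)}$ are at most $1$. Hence
\[
\int_0^\infty|\psi_t|\,dt\le3+G_*^2\qquad\text{a.e.},
\]
and the right hand side is integrable by Theorem \ref{asym}. This proves the existence of $c_1$ and the formula for it. Lemma \ref{first} shows that $0\le c_1\le1$.

\subsection{Strict positivity of $c_1$}
With the convention $0^z=0$, let
\[
\Lambda(z)=\int\Big(G^z-(G^{(0)})^z-(G^{(1)})^z\Big)\,d\lambda .
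\]
As above, the integrand has modulus at most $3+G_*^{\Re z}$. By Theorem \ref{asym}, $\Lambda$ is holomorphic in the strip $0<\Re z<2+\delta$, and $\Lambda(2)=2mc_1$. For $0<\Re z<2$ the three terms are integrable separately, and \eqref{change} yields
\[
\Lambda(z)=\big(1-\kappa(z)\big)\int G^z\,d\lambda .
\]
The function $1-\kappa$ has a simple zero at $2$. If $c_1$ were zero, then $\Lambda/(1-\kappa)$ would extend $z\mapsto\int G^z\,d\lambda$ holomorphically to a neighborhood of $2$. But by Lemma \ref{first}, $\int G^s\,d\lambda$ is finite for $s<2$ and infinite for $s>2$. This contradicts Theorem \ref{landau}, and so Theorem \ref{mainG} is proved. \qed

\subsection{The tail of $f$}
For $n\ge1$ let $f_n(x)=3^n\mu(x+3^n\Z_3)$. The next lemma is a pointwise version of a counting argument from \cite[Section 6]{Tao}.

\begin{lem}\label{point}
For all $n\ge1$ and $x\in\Z_3$ we have $f_n(x)\le4n^2G(x)$.
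\end{lem}

\begin{proof}
Read a sequence of letters until either $2n$ letters or $n$ ones have appeared. Let $\mathcal W$ be the finite set of words obtained in this way. Iterating \eqref{sre}, we get
\[
f_n(x)=\int\sum_{w\in\mathcal W}3^n2^{-|w|}\,\one\{T_w(y)\equiv x\bmod 3^n\}\,d\mu(y).
\]
The type $(L,k)=(|w|,k(w))$ of $w\in\mathcal W$ takes at most $2n+1$ values. Fix $y$ and a type, and consider the words of this type which contribute to the sum.

For such a word $x\in K_w$, because $k\le n$. So $A_{w|i}\le G(x)$ for all $i$, and $0\le B_w\le nG(x)/3$ by \eqref{AB}. The integers $2^LB_w$ are congruent to each other modulo $3^n$, and they are distinct by Lemma \ref{inj}. Hence there are at most $1+2^L3^{-n}nG(x)/3$ of them, and together they contribute at most $3^n2^{-L}+nG(x)/3$.

If $L=2n$, then $3^n2^{-L}\le1\le G(x)$. If $k=n$ and some word $w$ contributes, then $3^n2^{-L}=A_w\le G(x)$. So the whole sum is at most $(2n+1)(1+n/3)G(x)\le4n^2G(x)$.
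\end{proof}

\begin{proof}[Proof of Theorem \ref{mainf}]
{\bf Step 1. Integrability of $f^{(0)}f^{(1)}$.}
Fix $0<\theta<1/4$. For large $t$ let $n=\lceil t^\theta\rceil$ and $E_t=\{|f-f_n|>1\}$. Theorem \ref{tao} and Markov's inequality give $\lambda(E_t)\le Ct^{-3}$, with $C$ depending on $\theta$. Outside $E_t$, by Lemma \ref{point},
\[
f\le5n^2G\le20t^{2\theta}G .
\]
Consequently $f^{(j)}\le20t^{2\theta}G^{(j)}$ for $j=0,1$ outside $T_0(E_t)\cup T_1(E_t)$, and this set has measure at most $2\lambda(E_t)$. Let $f_*=\min(f^{(0)},f^{(1)})$. Lemma \ref{first} and Theorem \ref{asym} now show that
\[
\lambda(f>t)\le Ct^{-2(1-2\theta)},\qquad\lambda(f_*>t)\le Ct^{-(2+\delta)(1-2\theta)} .
\]
Since $\theta$ is arbitrary, $f\in L^p$ for $p<2$ and $f_*\in L^p$ for $p<2+\delta$. By \eqref{feq} we have $f^{(0)}f^{(1)}\le ff_*$. H\"older's inequality shows that this product is integrable.

\medskip
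\noindent{\bf Step 2. The limit.}
Take $F=f$ in Lemma \ref{implicit}. By \eqref{feq}, $\psi_t\ge0$ and $\int_0^\infty\psi_t\,dt=2f^{(0)}f^{(1)}$. So the lemma applies, and the substitution $x=T_1(y)$ gives
\[
\lim_{t\to\infty}t^2\lambda(f>t)=\frac1m\int f^{(0)}f^{(1)}\,d\lambda=\frac1{4m}\int f(3y+1)f(y)\,d\lambda(y).
\]

\medskip
\noindent{\bf Step 3. Positivity.}
By \eqref{feq}, $f(x)\ge f(2x)/2$ a.e. Multiplication by $2$ preserves $\lambda$, so the set $\{f>0\}$ is invariant under it, up to a null set. The powers of $2$ are dense in the compact group $\Z_3^\times$, because $2$ is a primitive root modulo every power of $3$. Hence multiplication by $2$ is ergodic on $\Z_3^\times$. As $\mu(\Z_3^\times)=1$, it follows that $f>0$ a.e.\ on $\Z_3^\times$. So $f(y)f(3y+1)>0$ for a.e.\ $y\in\Z_3^\times$, and $c_2>0$.
\end{proof}

\section{The integer case}\label{integers}

Let $M\in\N$ and suppose that $M\in K_w$. All the numbers $T_{w|i}^{-1}(M)$ lie in $\Z[1/3]\cap\Z_3=\Z$. For a positive integer $y$, the number $T_0^{-1}(y)=2y$ is positive and even, while $T_1^{-1}(y)=(2y-1)/3$ is positive and odd if it is an integer. Therefore
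\begin{equation}\label{anc}
N=(M-B_w)/A_w
\end{equation}
is a positive integer with $T^{|w|}(N)=M$. Conversely, if $T^j(N)=M$, then $M\in K_w$ and \eqref{anc} holds for a word $w$ of length $j$.

Integers of size $X$ are equidistributed only among classes of modulus less than $X$. Long words will therefore be handled by forward iteration, using the count of parity vectors from \cite{Te,Ev}.

\begin{prop}\label{transfer}
Let $X$ be large, $1\le t\le X^{1/100}$, and let $I\subset(X,2X]$ be an interval of length $|I|$. Put $t'=t(1-X^{-2/3})$. Then
\[
|I|\lambda(G>t)-E\le\#\{M\in I:\ a(M)<M/t\}\le|I|\lambda(G>t')+E,
\]
where $E=CX^{0.972}t^{1/2}$ and $C$ is an absolute constant.
\end{prop}

\begin{proof}
Let $\ell=\lfloor0.9\log_3X\rfloor$ and $\rho=\kappa(3/2)=(1+\sqrt3)/2^{3/2}=0.96592\ldots$ Then
\begin{equation}\label{sizes}
3^\ell\le X^{0.9},\qquad(3/2)^\ell\le X^{1/3},\qquad\ell\rho^\ell\le CX^{-0.028}.
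\end{equation}

\noindent{\bf Step 1. Short words.}
Let $G_\ell(x)=\max\{A_w: x\in K_w,\ |w|\le\ell\}$. This function depends only on $x\bmod3^\ell$, so for every $s$
\begin{equation}\label{equi}
\#\{M\in I:\ G_\ell(M)>s\}=|I|\lambda(G_\ell>s)+O(3^\ell).
\end{equation}
Since $t\ge1$,
\[
\lambda(G>t)-\lambda(G_\ell>t)\le\sum_{|w|>\ell}\lambda(K_w)A_w^{3/2}=\sum_{j>\ell}\rho^j\le C\rho^\ell .
\]
If $G_\ell(M)>t$, then $a(M)<M/t$ by \eqref{anc}. This proves the lower bound.

Suppose now that $M\in I$ and $T^j(N)=M$ with $N<M/t$ and $j\le\ell$. For the corresponding word $B_w\le X^{1/3}$, and so $A_w=(M-B_w)/N>t'$. By \eqref{equi}, there are at most $|I|\lambda(G>t')+O(3^\ell)$ such integers $M$.

\medskip
\noindent{\bf Step 2. Long words.}
Let $M\in I$ satisfy $a(M)<M/t$, and suppose that $M$ was not counted in Step 1. Choose $N_0<M/t$ and $j$ with $T^j(N_0)=M$, where $j$ is as small as possible. Then $j>\ell$. By minimality, the numbers $N_i=T^i(N_0)$ satisfy $N_i\ge M/t>X/t$ for $1\le i\le j$.

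Let $i$ be the largest index with $i\le j-\ell$ and $N_i\le2X$. It exists because $N_0\le2X$. Then $N_i$ belongs to the set
\[
\mathcal S=\{N\le2X:\ T^\ell(N)>X/t\}.
\]
Among $N_{i+1},\dots,N_j$, only the last $\ell$ terms can be at most $2X$. So $M$ is one of the first $\ell$ terms of the sequence $T(N_i),T^2(N_i),\dots$ which do not exceed $2X$. It follows that there are at most $\ell\,\#\mathcal S$ such integers $M$.

If $N\in\mathcal S$, then $T^\ell(N)=A_wN+B_w$ for a word of length $\ell$, and
\[
A_w>\frac{X/t-X^{1/3}}{2X}\ge\frac1{4t}.
\]
For a given $w$, the condition $T_w(N)\in\Z$ puts $N$ in one class modulo $2^\ell$. This leaves at most $3X2^{-\ell}$ values of $N$. Hence
\[
\#\mathcal S\le3X2^{-\ell}\sum_{|w|=\ell}(4tA_w)^{1/2}=6Xt^{1/2}\rho^\ell ,
\]
and the upper bound follows from \eqref{sizes}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainZ}]
If $t\le X^{1/100}$, then $E\le CX^{-0.003}\cdot Xt^{-2}$. So Proposition \ref{transfer} and Theorem \ref{mainG} give
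\begin{equation}\label{local}
\#\{M\in I:\ a(M)<M/t\}=\big(c_1|I|+o(X)\big)t^{-2}\qquad\text{as } t\to\infty,
\end{equation}
uniformly in $X\ge t^{100}$ and in intervals $I\subset(X,2X]$. This contains the first assertion.

Now fix $t\ge1$ with $\lambda(G=t)=0$; only countably many $t$ are excluded. By Proposition \ref{transfer}, the count in $(X,2X]$ is $(\lambda(G>t)+o(1))X$ as $X\to\infty$. Summing over dyadic intervals, we obtain the natural density.
\end{proof}

\begin{proof}[Proof of Corollary \ref{union}]
Let $Y\le X\le Y^{1.01}$. For large $Y$ we have $2X/Y\le X^{1/100}$. Divide $(X,2X]$ into $J$ intervals $(x,x']$ of equal length. For $M\in(x,x']$,
\begin{equation}\label{sandwich}
a(M)<\frac{M}{x'/Y}\ \Longrightarrow\ M\in U(Y)\ \Longrightarrow\ a(M)<\frac{M}{x/Y}.
\end{equation}
Suppose that $X/Y\to\infty$. By \eqref{local} and \eqref{sandwich}, up to an error $o(Y^2/X)$, the number of elements of $U(Y)\cap(X,2X]$ lies between the lower and the upper Riemann sum of
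\[
c_1Y^2\int_X^{2X}x^{-2}\,dx=\frac{c_1Y^2}{2X}.
\]
We let $J\to\infty$ and obtain \eqref{intro}.

Next take $X=2^rY$ with a fixed integer $r\ge0$. The same argument, with Proposition \ref{transfer} in place of \eqref{local}, gives
\[
\#\big(U(Y)\cap(X,2X]\big)=Y\int_{2^r}^{2^{r+1}}\lambda(G>t)\,dt+o(Y).
\]
For large $r$ with $2^rY\le Y^{1.01}$, this count is at most $C2^{-r}Y$ by \eqref{intro}. So we may sum over $r$. Every $M\le Y$ belongs to $U(Y)$, and $\lambda(G>t)=1$ for $t<1$. The total is therefore
\[
\big(1+o(1)\big)\,Y\int_0^\infty\lambda(G>t)\,dt=\big(1+o(1)\big)\,Y\int G\,d\lambda .\qedhere
\]
\end{proof}

\section{Appendix}

Here are the three results quoted in the proofs, in the form in which we use them.

\begin{thm}[{\cite[Theorem 2.3]{Go}}]\label{goldie}
Let $\alpha>0$, and let $A>0$ be a random variable such that $\E A^\alpha=1$, $\E A^\alpha\log^+A<\infty$ and $\log A$ is non-arithmetic. Let $R$ be a real random variable independent of $A$. If
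\[
\int_0^\infty\big|\P(R>t)-\P(AR>t)\big|\,t^{\alpha-1}\,dt<\infty,
\]
then
\[
\lim_{t\to\infty}t^\alpha\P(R>t)=\frac1{\E A^\alpha\log A}\int_0^\infty\big(\P(R>t)-\P(AR>t)\big)t^{\alpha-1}\,dt .
\]
\end{thm}

\begin{thm}[{Landau; see \cite[Chapter II, \S5]{Wid}}]\label{landau}
Let $Z\ge1$ be a random variable, and suppose that $\sigma=\sup\{s:\E Z^s<\infty\}$ is finite. Then the function $z\mapsto\E Z^z$, defined for $\Re z<\sigma$, has no holomorphic continuation to a neighborhood of $\sigma$.
\end{thm}

\begin{thm}[{\cite[Proposition 1.14]{Tao}}]\label{tao}
For every $r>0$ there is $C_r$ such that
\[
\int|f_{n'}-f_n|\,d\lambda\le C_rn^{-r}\qquad\text{for } 1\le n\le n' .
\]
\end{thm}

The integral in Theorem \ref{tao} is the oscillation $\mathrm{Osc}_{n,n'}$ of the law of $S\bmod3^{n'}$, in the notation of \cite{Tao}. The theorem shows that $f_n$ converges in $L^1(\lambda)$. The limit $f$ has integral $\mu(K)$ over every residue class $K$, so it is the density of $\mu$, and $\int|f-f_n|\,d\lambda\le C_rn^{-r}$.

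\end{document}
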